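# Coefficientwise sign regularity of rising factorial series, and the exact range of the Karp–Sitnik inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karp and Sitnik proved that a 2×2 determinant formed from $\sum_k f_k(a)_kz^k/k!$ has power series coefficients of one sign when $(f_k)$ is log-concave or log-convex. We extend this to determinants of every order with arbitrary nodes, and to a wider class of series. Our positivity holds coefficientwise in the nodes as well as in $z$. We also find all real parameters for which the original inequality holds. We prove Karp's two positivity conjectures (one needs a nondegeneracy proviso) and a conjecture of Karp and Zhang, and we disprove Karp's three remaining conjectures on zeros.

## 1. Previously known results

Let $\phi_k(a)=(a)_k/k!$. For a real sequence $f$, consider the formal series
$$F(a)=F(a;z)=\sum_{k\ge0}f_k\,\phi_k(a)z^k. \tag{1}$$
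Following Karp [5], define polynomials $Q_n^{\alpha,\beta}$ and $P_n^r$ by
$$F(x+\alpha)F(x+\beta)-F(x)F(x+\alpha+\beta)=\sum_n Q_n^{\alpha,\beta}(x)\frac{z^n}{n!},$$
$$\det[F(x+j-i)]_{i,j=1}^r=\sum_nP_n^r(x)\frac{z^n}{n!}.$$
They depend only on $f_0,\dots,f_n$, and $P_n^2(x)=Q_n^{1,1}(x-1)$.

A matrix is *totally nonnegative* (TN) if all its minors are nonnegative. A sequence is $PF_r$ if all minors of order at most $r$ of $(f_{i-j})$ are nonnegative. Here $f_k=0$ for $k<0$, and finite sequences are extended by zeros. "Log-concave" means $PF_2$: nonnegative, without internal zeros, and with $f_k^2\ge f_{k-1}f_{k+1}$. The coefficient sequence of a real-rooted polynomial with nonnegative coefficients is $PF_\infty$.

The main theorem of Karp and Sitnik [6, Theorem 1], in the form given in [5], says that
$$Q_n^{\alpha,\beta}(x)\ge0\qquad(x\ge0,\ \alpha,\beta>0,\ f\text{ log-concave}). \tag{2}$$
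The sign is reversed for positive log-convex $f$. For Kummer's function and integer $\alpha=\beta$, Barnard, Gordy and Richards [1] had proved the inequality for $x>-1$.

Karp [5] proved that $P_n^2$ has positive coefficients when $f$ is strictly log-concave. He made six conjectures.

- **C1, C2.** If $f$ is strictly log-concave, then $Q_n^{\alpha,\beta}$ has positive coefficients at $x^0,\dots,x^{n-2}$ (C1), and it is Hurwitz stable, meaning that all its zeros have negative real part (C2).
- **C3.** If $(f_k)_0^n$ is $PF_\infty$, then $P_n^2$ has only real negative zeros.
- **C4, C5.** If $(f_k)_0^n$ is $PF_r$, then $P_n^r$ has degree $n-r(r-1)$ and positive coefficients (C4), and it is Hurwitz stable (C5).
- **C6.** If $(f_k)_0^n$ is $PF_\infty$, then $P_n^r$ has only real negative zeros for every $r\ge2$.

Zweiman [10] recently proved C3 for positive sequences. His paper does not treat general shifts or $r\ge3$.

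Karp and Zhang [7, §4] conjectured that (2) and its log-convex counterpart also hold for $\phi_k(a)=(a)_{2k}/((a+1)_k\,k!)$. They proved this for integer shifts with $\alpha+\beta\le4$.

Our starting idea is to combine a convolution semigroup with the Cauchy–Binet formula. It is due to Karlin, Proschan and Barlow [4]; see also [3, Ch. 3]. That classical argument gives the sign of the *value* of a determinant. The statements below concern its individual coefficients, and also parameter values at which the semigroup is no longer positive.

## 2. New results

Call a family of polynomials $\phi_k(a)=\sum_{j\le k}C_{kj}a^j$ *admissible* if

- $\sum_k\phi_k(a)t^k=B(t)^a$ for a formal series $B$ with $B(0)=1$, and
- the matrix $C=(C_{kj})_{k,j\ge0}$ is TN, with $C_{kj}>0$ for $1\le j\le k$.

Lemma 7 shows that for each integer $\theta\ge0$ the family
$$\phi_0=1,\qquad \phi_k(a)=\frac{a\,(a+\theta k+1)_{k-1}}{k!}\quad(k\ge1) \tag{3}$$
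is admissible. The case $\theta=0$ is that of Karp and Sitnik, and $\theta=1$ is that of Karp and Zhang. For any admissible family, define $F$ and $Q_n^{\alpha,\beta}$ as above.

Fix $r\ge2$. All partitions have at most $r$ parts. Put $k_i(\lambda)=\lambda_{r+1-i}+i-1$, so that $0\le k_1<\dots<k_r$. For $a=(a_1,\dots,a_r)$ let
$$V(a)=\prod_{i<j}(a_j-a_i),\qquad s_\lambda(a)=\frac{\det[a_i^{k_j(\lambda)}]}{V(a)},\qquad H_\lambda=\det[f_{k_i(\lambda)+j-1}]_{i,j=1}^r.$$
Thus $s_\lambda$ is the Schur polynomial, which has nonnegative coefficients, and $H_\lambda$ is a minor of the Hankel matrix of $f$.

**Theorem 1 (all orders).** For any admissible family and any real sequence $f$,
$$\det[F(a_i+b_j;z)]_{i,j=1}^r=V(a)V(b)\sum_{m\ge0}D_m(a,b)\,z^{m+r(r-1)},$$
where $D_m$ is a polynomial in $2r$ variables of total degree at most $m$. Fix $m$ and $\varepsilon=\pm1$, and suppose that $\varepsilon H_\lambda\ge0$ for all $\lambda\vdash m$.

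(a) The polynomial $\varepsilon D_m$ is a nonnegative combination of products $s_\kappa(a)s_\rho(b)$. In particular, all its coefficients are nonnegative.

(b) If also $H_{(m)}\ne0$, then every monomial of total degree at most $m$ has a positive coefficient in $\varepsilon D_m$.

If $f$ is $PF_r$, the hypothesis holds for all $m$ with $\varepsilon=(-1)^{\binom r2}$, since reversing the columns of $H_\lambda$ gives a Toeplitz minor. If the Hankel matrix of $f$ is TN, it holds with $\varepsilon=1$.

Already for $r=2$ this strengthens the Karp–Sitnik theorem.

**Corollary 2.** For any admissible family and $n\ge2$, the polynomial $Q_n^{\alpha,\beta}(x)/(\alpha\beta)$ in the three variables $x,\alpha,\beta$ has nonnegative coefficients if $f$ is log-concave. It has nonpositive coefficients if $f$ is positive and log-convex. In either case, if $f_1f_{n-1}\ne f_0f_n$, then every monomial of degree at most $n-2$ occurs. Hence C1 and the Karp–Zhang conjecture are true.

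**Corollary 3.** Let $c,d>0$, $0\le a_1<\dots<a_r$ and $0\le b_1<\dots<b_r$. For every $n\ge r(r-1)$, the coefficient of $z^n$

- in $\det[{}_1F_1(a_i+b_j;c;z)]$ has the strict sign $(-1)^{\binom r2}$;
- in $\det[{}_2F_1(a_i+b_j,d;c;z)]$ has the sign of $\prod_{j=1}^{r-1}(c-d)_j$.

In the next three theorems $\phi_k(a)=(a)_k/k!$. We regard $1/\Gamma$ as an entire function.

**Theorem 4 (exact range).** Let $x\in\mathbb R$ and $\alpha,\beta>0$. Then $Q_n^{\alpha,\beta}(x)\ge0$ for all $n$ and all log-concave $f$ if and only if one of the following holds:

(i) $x\ge-1$, $\;x+\alpha+\beta>0$, and
$$\frac1{\Gamma(x+\alpha)\Gamma(x+\beta)}\ge\frac1{\Gamma(x)\Gamma(x+\alpha+\beta)}; \tag{4}$$

(ii) $x+\alpha+\beta=0$ and $\alpha,\beta\le1$.

On this set, $Q_n^{\alpha,\beta}(x)\le0$ for all positive log-convex $f$.

For example, (i) holds whenever $x\ge-\min(1,\alpha,\beta)$.

**Theorem 5 (Toeplitz determinants).** Let $n=m+r(r-1)$ with $m\ge0$.

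(a) If $f$ is $PF_r$, then $P_n^r$ has nonnegative coefficients. Unless $P_n^r\equiv0$, it has degree $m$ and positive coefficients at $x,\dots,x^m$. In that case its constant term is also positive, provided that $f_0,\dots,f_n>0$.

(b) A real number $x$ satisfies $P_n^r(x)\ge0$ for all $n$ and all $PF_r$ sequences if and only if $x\in\{-(r-1),\dots,-1\}\cup[0,\infty)$.

Part (a) proves C4 with two necessary provisos. Indeed, $P_n^2\equiv0$ when all $f_k=1$, and $P_4^2=12x(x+1)$ when $f=(0,0,1,0,0)$.

**Theorem 6 (C2, C5 and C6 are false).**

(a) Let $\alpha,\beta,R>0$. For every sufficiently large $n$ there is a positive, strictly log-concave $f$ for which $Q_n^{\alpha,\beta}$ has a zero with real part greater than $R$. Thus C2 fails for every pair of shifts, and C5 fails already for $r=2$.

(b) For every $r\ge3$ and $n=r(r-1)+3$, there is a positive $PF_\infty$ sequence $(f_k)_0^n$ for which $P_n^r$ has nonreal zeros.

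Together with [10], these results decide all six conjectures. We do not decide whether C5 might hold when restricted to some fixed $r\ge3$.

## 3. Determinants of every order

**Lemma 7.** The families (3) are admissible.

*Proof.* Let $\omega(t)$ be the formal solution of $\omega=t(1-\omega)^{-\theta}$. For $k\ge1$, Lagrange inversion gives
$$[t^k](1-\omega)^{-a}=\frac ak\,[u^{k-1}](1-u)^{-a-1-\theta k}=\phi_k(a).$$
So $B=1/(1-\omega)$. Positivity of $C_{kj}$ for $1\le j\le k$ is clear from (3).

For $\theta=0$, the coefficient matrix $C^{(0)}$ is the matrix of unsigned Stirling numbers of the first kind, with row $k$ divided by $k!$. This matrix is TN [2].

In general $C=MC^{(0)}$, where $M_{kl}=[t^k]\omega^l$. Let $E$ be the lower triangular matrix of ones, which is TN. The identity $\omega^{l+1}=t\,\omega^l(1-\omega)^{-\theta}$ gives $M_{k+1,l+1}=(ME^\theta)_{kl}$. The leading $N\times N$ blocks therefore satisfy
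$$M^{[N+1]}=(1)\oplus\big(M^{[N]}(E^{[N]})^\theta\big).$$
Products and direct sums of TN matrices are TN. By induction $M$ is TN, and hence so is $C$. ∎

**Proof of Theorem 1.** Define linear functionals by
$$\ell(t^k)=f_k,\qquad L(t_1^{n_1}\cdots t_r^{n_r})=\frac{f_{n_1}\cdots f_{n_r}}{r!}.$$
They act coefficientwise on series in $z$, with $a,b$ treated as scalars. Expanding both determinants on the right gives Andréief's identity
$$\det[\ell(u_iv_j)]=L\big(\det[u_j(t_i)]\,\det[v_j(t_i)]\big).$$
Applied to monomials, it yields
$$H_\lambda=L\big(V(t)^2s_\lambda(t)\big). \tag{5}$$
Since $F(a_i+b_j)=\ell\big(B(zt)^{a_i}B(zt)^{b_j}\big)$, it also yields
$$\det[F(a_i+b_j)]=L\big(\det[B(zt_i)^{a_j}]\,\det[B(zt_i)^{b_j}]\big). \tag{6}$$

By the Cauchy–Binet formula,
$$\det[B(zt_i)^{a_j}]=z^{\binom r2}V(t)V(a)\sum_\mu z^{|\mu|}s_\mu(t)S_\mu(a),
\qquad S_\mu(a):=\frac{\det[\phi_{k_j(\mu)}(a_i)]}{V(a)}. \tag{7}$$
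Here $S_\mu$ is a polynomial of degree at most $|\mu|$. A second application of Cauchy–Binet gives
$$S_\mu(a)=\sum_\kappa\det[C_{k_i(\mu),k_j(\kappa)}]\,s_\kappa(a). \tag{8}$$
Since $C$ is TN, $S_\mu$ is a nonnegative combination of Schur polynomials.

Write $s_\mu s_\nu=\sum_\lambda N^\lambda_{\mu\nu}s_\lambda$. The Littlewood–Richardson coefficients $N^\lambda_{\mu\nu}$ are nonnegative [9, I.9]. Substituting (7) into (6) and using (5) gives the asserted expansion, with
$$D_m(a,b)=\sum_{\lambda\vdash m}H_\lambda\sum_{|\mu|+|\nu|=m}N^\lambda_{\mu\nu}\,S_\mu(a)S_\nu(b). \tag{9}$$
This proves the degree bound and (a).

For (b), take $\mu=(e)$ and $\kappa=(j)$ with $0\le j\le e$. The corresponding minor in (8) is triangular and equals
$$C_{00}C_{11}\cdots C_{r-2,r-2}\,C_{r-1+e,\,r-1+j}>0.$$
Now $s_{(j)}$ is the sum of all monomials of degree $j$. So every monomial of degree at most $e$ has a positive coefficient in $S_{(e)}$.

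Consider a monomial of total degree at most $m$, and let $e$ be its degree in $a$. It has a positive coefficient in $S_{(e)}(a)S_{(m-e)}(b)$. By Pieri's rule $N^{(m)}_{(e),(m-e)}=1$, so the term $\lambda=(m)$ of (9) contributes this product to $\varepsilon D_m$ with weight $\varepsilon H_{(m)}>0$. All other contributions are nonnegative. ∎

**Proof of Corollary 2.** Take $r=2$ and $m=n-2$. Then
$$Q_n^{\alpha,\beta}(x)=-n!\,\alpha\beta\,D_{n-2}\big((x,x+\alpha),(0,\beta)\big).$$
The numbers $-H_\lambda$ with $\lambda\vdash m$ are
$$f_jf_{n-j}-f_{j-1}f_{n-j+1},\qquad 1\le j\le n/2, \tag{10}$$
and $j=1$ corresponds to $\lambda=(m)$. They are nonnegative for log-concave $f$ and nonpositive for log-convex $f$.

The substitution above preserves nonnegativity of coefficients. It sends $a_1^ia_2^jb_2^l$ to a polynomial containing $x^i\alpha^j\beta^l$. So Theorem 1 gives both assertions. Finally, strict log-concavity implies $f_1f_{n-1}>f_0f_n$, which gives C1. ∎

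**Proof of Corollary 3.** We use the evaluation [8, Lemma 3]
$$\det\Big[\prod_{l=2}^{j}(X_i+B_l)\prod_{l=j+1}^r(X_i+A_l)\Big]_{i,j=1}^r=V(X)\prod_{2\le i\le j\le r}(A_j-B_i).$$
Take $X_i=k_i=k_i(\lambda)$, $A_l=c+l-2$ and $B_l=d+l-2$. For $f_k=(d)_k/(c)_k$ we obtain
$$H_\lambda=V(k_1,\dots,k_r)\prod_{i=1}^r\frac{(d)_{k_i}}{(c)_{k_i+r-1}}\prod_{j=1}^{r-1}(c-d)_j.$$
Replace $f_k$ by $d^{-k}f_k$ and let $d\to\infty$. For $f_k=1/(c)_k$ this gives
$$H_\lambda=(-1)^{\binom r2}\,\frac{V(k_1,\dots,k_r)}{\prod_i(c)_{k_i+r-1}}.$$
Now apply Theorem 1(b). If all $H_\lambda$ vanish, the determinant vanishes by (9). ∎

## 4. The exact range: proof of Theorem 4

From now on $\phi_k(a)=(a)_k/k!$, so $B(t)=1/(1-t)$. Put
$$p=x+\alpha,\qquad q=x+\beta,\qquad\sigma=x+\alpha+\beta.$$
For $0\le j\le n/2$ define
$$T_{n,j}=\sum_{k=j}^{n-j}\big[\phi_k(p)\phi_{n-k}(q)-\phi_k(x)\phi_{n-k}(\sigma)\big].$$
Since $p+q=x+\sigma$, we have $T_{n,0}=0$. Summation by parts gives
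$$\frac{Q_n^{\alpha,\beta}(x)}{n!}=\sum_{1\le j\le n/2}\big(f_jf_{n-j}-f_{j-1}f_{n-j+1}\big)T_{n,j}. \tag{11}$$
The indicator sequence of $[j,n-j]$ is log-concave, and for it $Q_n^{\alpha,\beta}/n!=T_{n,j}$. So the property in Theorem 4 is equivalent to
$$T_{n,j}\ge0\quad\text{whenever }1\le j\le n/2. \tag{12}$$
By (11), condition (12) also implies the log-convex assertion.

We need one limit. Subtracting $T_{n,0}=0$ gives
$$T_{n,j}=\sum_{k<j}\big[\phi_k(x)\phi_{n-k}(\sigma)+\phi_k(\sigma)\phi_{n-k}(x)-\phi_k(p)\phi_{n-k}(q)-\phi_k(q)\phi_{n-k}(p)\big].$$
For fixed $k$, Gauss's product formula gives $n^{1-a}\phi_{n-k}(a)\to1/\Gamma(a)$, locally uniformly in $a\in\mathbb C$. After multiplication by $n^{1-\sigma}$, only the first term in the bracket survives in the limit. Also $\sum_{k<j}\phi_k(x)=\phi_{j-1}(x+1)$. Hence, for fixed $j\ge1$,
$$\lim_{n\to\infty}n^{1-\sigma}T_{n,j}=\frac{\phi_{j-1}(x+1)}{\Gamma(\sigma)},\qquad\text{locally uniformly in }x\in\mathbb C. \tag{13}$$

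**Necessity.** Assume (12). Direct calculation gives $T_{3,1}=\tfrac12\alpha\beta(x+\sigma+2)$. Thus $x+\sigma\ge-2$, and since $\sigma>x$ we get $\sigma>-1$.

Suppose $\sigma\ne0$. Since $\Gamma<0$ on $(-1,0)$, the case $j=1$ of (13) forces $\sigma>0$. The case $j=2$ then forces $x\ge-1$. Finally, multiply
$$T_{2j,j}=\phi_j(p)\phi_j(q)-\phi_j(x)\phi_j(\sigma)\ge0$$
by $j^{2-p-q}$ and let $j\to\infty$. This gives (4), so (i) holds.

Suppose $\sigma=0$. Then $\alpha+\beta=-x\le2$, and
$$T_{4,2}=\tfrac14\alpha\beta(1-\alpha)(1-\beta)\ge0.$$
Together these force $\alpha,\beta\le1$, so (ii) holds.

**Sufficiency.** For $k\ge1$, the polynomial $\phi_k$ is nonpositive on $[-1,0]$, nonnegative on $[0,\infty)$, and zero at $0$.

In case (ii) we have $p,q\in[-1,0)$ and $\sigma=0$, so each summand of $T_{n,j}$ is nonnegative.

In case (i) with $x\ge0$, apply Corollary 2. So assume $-1\le x<0<\sigma$, and by symmetry assume $p\le q$. If $pq\ge0$, each summand of $T_{n,j}$ is again nonnegative.

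The remaining case is $-1<p<0<q$. The left side of (4) is then negative. Hence so is the right side, and $x>-1$. Write
$$T_{n,j}=\frac{W(p,q)}{\Gamma(p)\Gamma(q)}-\frac{W(x,\sigma)}{\Gamma(x)\Gamma(\sigma)},\qquad
W(u,v)=\sum_{k=j}^{n-j}\frac{\Gamma(u+k)\Gamma(v+n-k)}{k!\,(n-k)!}.$$
Let $h=(p+q)/2$. On $|\delta|<h+1$, the function $\delta\mapsto W(h-\delta,h+\delta)$ is positive and even. It is convex because each summand is log-convex. Since $0\le h-p<h-x<h+1$, it follows that $0<W(p,q)\le W(x,\sigma)$. Using first $\Gamma(p)\Gamma(q)<0$ and then (4), we get
$$\frac{W(p,q)}{\Gamma(p)\Gamma(q)}\ge\frac{W(x,\sigma)}{\Gamma(p)\Gamma(q)}\ge\frac{W(x,\sigma)}{\Gamma(x)\Gamma(\sigma)}.$$
This is (12). ∎

## 5. Toeplitz determinants: proof of Theorem 5

Put $y=x+r-1$, and take $a_j=1-j$ and $b_j=x+j-1$ in (6). Both determinants on the right are then of Vandermonde type:
$$\det[(1-zt_i)^{j-1}]=(-z)^{\binom r2}V(t),\qquad
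\det[(1-zt_i)^{-x-j+1}]=z^{\binom r2}V(t)\prod_i(1-zt_i)^{-y}.$$
The Cauchy identity and the hook-content formula [9, I.4 and I.3, Example 4] give
$$\prod_{i=1}^r(1-zt_i)^{-y}=\sum_\lambda\pi_\lambda(y)s_\lambda(t)z^{|\lambda|},\qquad
\pi_\lambda(y)=\prod_{(i,j)\in\lambda}\frac{y+j-i}{\operatorname{hook}(i,j)}.$$
For integers $y\ge0$ we have $\pi_\lambda(y)=s_\lambda(1^y)\ge0$. Using (5), we obtain
$$\frac{P_n^r(x)}{n!}=\sum_{\lambda\vdash m}G_\lambda\,\pi_\lambda(x+r-1),\qquad
G_\lambda:=(-1)^{\binom r2}H_\lambda=\det[f_{\lambda_i+r-1-i+j}]_{i,j=1}^r. \tag{14}$$

**Part (a).** If $f$ is $PF_r$, then every $G_\lambda\ge0$. The polynomial $\pi_\lambda(x+r-1)$ is a positive multiple of a product of $m$ factors $x+(r-1+j-i)$. The constants $r-1+j-i$ are positive, except that the cell $(r,1)$ gives zero. So this polynomial has positive coefficients at $x,\dots,x^m$. Its constant term is nonnegative, and is positive exactly when $\lambda_r=0$.

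Only the claim about the constant term remains. Suppose that $f_0,\dots,f_n>0$ and that $G_\lambda>0$ for some $\lambda\vdash m$ with $\lambda_r>0$. We find $\mu\vdash m$ with $\mu_r=0$ and $G_\mu>0$.

The rows $v_k=(f_{k+r-1},\dots,f_k)$, $k\ge0$, form a TN matrix. Its minor on the rows $k_i=k_i(\lambda)$ is $G_\lambda$, and $k_1=\lambda_r>0$.

We claim that $v_0,v_{k_2},\dots,v_{k_r}$ are linearly independent. Otherwise $v_0=\sum_{i\ge2}\gamma_iv_{k_i}$. Fix $i\ge2$ and compare two minors.

- The minor on the rows $0,k_1,\dots,k_r$ with $k_i$ omitted equals $(-1)^{i-1}\gamma_iG_\lambda$.
- Choose $r-1$ columns on which the rows $k_2,\dots,k_r$ have a minor $G'>0$. On these columns, the rows $0,k_2,\dots,k_r$ with $k_i$ omitted have minor $(-1)^{i-2}\gamma_iG'$.

Both minors are nonnegative, so $\gamma_i=0$. Then $v_0=0$, a contradiction.

The same argument, with the orders of rows and columns reversed, shows that the last row of an independent $r$-tuple may be replaced by any later nonzero row. Since $k_1+k_r\le m+\binom r2\le n$, the row $v_{k_1+k_r}$ is nonzero. So the rows
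$$0,\ k_2,\ \dots,\ k_{r-1},\ k_1+k_r$$
have a positive minor. They correspond to a partition $\mu\vdash m$ with $\mu_r=0$, as required.

**Part (b).** Sufficiency follows from (14), because every $\pi_\lambda(y)$ is nonnegative on the stated set.

For necessity, take $\sum f_kt^k=t^{r-1}(1+t)$ and $1\le m\le r$. Then $G_{(1^m)}=1$, since its matrix is unitriangular. For every other $\lambda\vdash m$ the first row vanishes, so $G_\lambda=0$. Thus $P_n^r(x)/n!=\binom ym$. These $r$ numbers are all nonnegative only if $y\in\{0,\dots,r-2\}\cup[r-1,\infty)$. ∎

## 6. Counterexamples: proof of Theorem 6

**Part (a).** For $A>0$ let
$$f=(1,\ A+2,\ A+3,\ A+4,\ A+5,\ A+5,\ A+5,\dots).$$
This sequence is positive and concave, hence log-concave. For $n\ge8$, formula (11) reads
$$Q_n^{\alpha,\beta}(x)/n!=(A+5)\big[(A+1)T_{n,1}+T_{n,2}+T_{n,3}+T_{n,4}\big].$$
By (13), locally uniformly in $x\in\mathbb C$,
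$$\frac{n^{1-\sigma}}{n!}\,Q_n^{\alpha,\beta}(x)\longrightarrow\frac{A+5}{\Gamma(x+\alpha+\beta)}\Big(A+\frac{(x+2)(x+3)(x+4)}6\Big).$$
As $A\to\infty$, the zeros of the cubic, divided by $(6A)^{1/3}$, tend to the cube roots of $-1$. Two of these have real part $1/2$. So we can fix $A$ such that the cubic has a zero with real part greater than $R$.

The factor $n^{1-\sigma}$ is entire and zero-free in $x$. By Hurwitz's theorem, for all large $n$ the polynomial $Q_n^{\alpha,\beta}$ is not identically zero and has a zero with real part greater than $R$.

For each such $n$, replace $f_k$ by $f_ke^{-\tau k^2}$ with small $\tau>0$. The new sequence is strictly log-concave, and such a zero persists. Its truncation $(f_k)_0^n$ is $PF_2$, and $P_n^2(x)=Q_n^{1,1}(x-1)$. So the case $\alpha=\beta=1$ also refutes C5.

**Part (b).** First take the $PF_\infty$ sequence defined by
$$\sum_k f_kt^k=t^{r-1}(1+t)^2(1+4t)=t^{r-1}(1+6t+9t^2+4t^3).$$
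Since $r\ge3$, all three partitions of $m=3$ occur in (14), with
$$G_{(3)}=4,\qquad
G_{(2,1)}=\begin{vmatrix}9&4\\1&6\end{vmatrix}=50,\qquad
G_{(1,1,1)}=\begin{vmatrix}6&9&4\\1&6&9\\0&1&6\end{vmatrix}=112.$$
With $y=x+r-1$, this gives
$$\frac{P_n^r(x)}{n!}=4\,\frac{y(y+1)(y+2)}6+50\,\frac{y(y^2-1)}3+112\,\frac{y(y-1)(y-2)}6=2y\,(18y^2-27y+11).$$
The quadratic factor has discriminant $-63$, so $P_n^r$ has two nonreal zeros.

To obtain a positive sequence, use the coefficients of
$$(t+\eta)^{r-1}(1+\eta t)^{n-r-2}(1+t)^2(1+4t),\qquad\eta>0.$$
This polynomial has degree $n$, positive coefficients and only negative zeros. As $\eta\to0$ its coefficients tend to those above, so the nonreal zeros persist for small $\eta$. ∎

## References

1. R. W. Barnard, M. B. Gordy, K. C. Richards, *A note on Turán type and mean inequalities for the Kummer function*, J. Math. Anal. Appl. 349 (2009), 259–263.
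2. F. Brenti, *Combinatorics and total positivity*, J. Combin. Theory Ser. A 71 (1995), 175–218.
3. S. Karlin, *Total Positivity*, Vol. I, Stanford University Press, 1968.
4. S. Karlin, F. Proschan, R. E. Barlow, *Moment inequalities of Pólya frequency functions*, Pacific J. Math. 11 (1961), 1023–1033.
5. D. Karp, *Positivity of Toeplitz determinants formed by rising factorial series and properties of related polynomials*, arXiv:1203.1482 (2012).
6. D. Karp, S. M. Sitnik, *Log-convexity and log-concavity of hypergeometric-like functions*, J. Math. Anal. Appl. 364 (2010), 384–394; arXiv:0902.3073.
7. D. Karp, Y. Zhang, *Log-concavity and log-convexity of series containing multiple Pochhammer symbols*, arXiv:2305.09029 (2023).
8. C. Krattenthaler, *Advanced determinant calculus*, Sém. Lothar. Combin. 42 (1999), B42q.
9. I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.
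10. H. Zweiman, *A proof of Karp's conjecture on the zeros of Toeplitz determinants of rising factorial series*, arXiv:2610.18895 (2026).
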